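# Blowing up the knot Floer complex: new concordance homomorphisms and summands of topologically slice knots

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal C$ be the smooth concordance group. Hom [H1] introduced the quotient $\mathcal F=\mathcal C/\{\varepsilon=0\}$, totally ordered by declaring $[K]>0$ when $\varepsilon(K)=1$. For positive $x,y\in\mathcal F$, write $x\ll y$ if $Nx<y$ for all $N$. Let $D$ be the positive untwisted Whitehead double of the right-handed trefoil, and put
$$J_{p,q}=D_{p,q}\#-T_{p,q}.$$
These knots are topologically slice. The main theorem of [H1] is that the $J_{p,p+1}$ are linearly independent. Hom proves this by showing that they form a $\ll$-chain of order type $\mathbb N$.

### Previous results

To my knowledge, the strongest improvements in the directions considered here are the following.

* **Summands.** Dai, Hom, Stoffregen and Truong [DHST] defined homomorphisms $\varphi_j:\mathcal F\to\mathbb Z$ and proved that the $J_{p,p+1}$ span a direct summand, correcting the proof in [H2]. Ozsváth, Stipsicz and Szabó [OSS] proved the same for the $J_{p,2p-1}$ using $\Upsilon$. Other one-parameter families appear in [KP] and [HW].
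* **Order types.** Hancock, Hom and Newman [HHN] found a $\ll$-chain of lexicographic type $\mathbb N\times\mathbb Z$, and suggested that iterated cables should give more. Tobin [To] realized $\mathbb N\times\mathbb N$ by topologically slice knots.
* **Beyond $\Upsilon$ and $\varphi_j$.** Wang [Wa] found a subgroup $\mathbb Z^\infty\subset\mathcal C$ that injects into $\mathcal F$ and on which $\Upsilon$ and all $\varphi_j$ vanish. His theorem does not assert that it is a summand or that it is topologically slice. Using Khovanov homology, Lipshitz [Li] found six homomorphisms $\mathcal C\to\mathbb Z$ independent of $s$, $\tau$ and the $\varphi_j$.

### New results

The first result extends Hom's theorem from the slopes $q/p=1+1/p$ to a whole interval of rational slopes. The family contains the knots of both [H1] and [OSS].

**Theorem A.** *The knots $J_{p,q}$, for all coprime $p,q\ge1$ with $1<q/p\le2$, are linearly independent in $\mathcal F$, and hence in $\mathcal C$. If $J_{2,3}$ is omitted, the others form a basis of a direct summand of $\mathcal F$ and of $\mathcal C$.*

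For $\mathcal F$, an omission is necessary; see the end of §6.

**Theorem B.** *There are topologically slice knots $K_x$, $x\in\mathbb Q$, such that:*

1. *$0<[K_x]\ll[K_y]$ whenever $x<y$;*
2. *the $K_x$ form a basis of a direct summand of $\mathcal F$ and of $\mathcal C$;*
3. *$\tau$, $\Upsilon$ and every $\varphi_j$ vanish on this summand.*

Every countable linear order embeds in $\mathbb Q$, and $\mathcal F$ is countable. So part 1 is optimal: *the order types of $\ll$-chains of topologically slice knots are exactly the countable linear orders.*

Both theorems come from new homomorphisms. By [DHST], $\mathcal F$ lies in an ordered group $\mathfrak K$ whose elements are sequences $\alpha=(a_1,b_1,\dots,a_n,b_n)$ of nonzero integers. For $k\geq1$, define:

* $\pi_k\alpha$ is the longest initial run of pairs $(a_i,b_i)$ with all $|a_i|\le k$.
* $\bar\pi_k\alpha$ is the longest final run of pairs with all $|b_i|\le k$.
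* $\mathcal E\alpha$ is obtained from $\pi_1\alpha$ by decreasing every $|b_i|$ by one, replacing each occurrence of $c,0,c'$ by $c+c'$, and deleting a terminal pair $(c,0)$.

The last operation is used only on the subgroup $\mathfrak L\supseteq\mathcal F$ of classes that lift from $UV=0$ to $\mathbb F[[U,V]]$, defined in §3.

**Theorem C.** *The maps $\pi_k,\bar\pi_k$ are endomorphisms of $\mathfrak K$, and $\mathcal E$ is an order-preserving endomorphism of $\mathfrak L$. In particular, all $\varphi_j\circ\pi_k\circ\mathcal E^m$ are concordance homomorphisms. The concordance homomorphisms $\varphi_{2n+1}\circ\mathcal E$, $n\ge2$, are linearly independent modulo the span of all $\varphi_j$ and all $\Upsilon(t)$.*

Here "order-preserving" means that $\alpha\le\beta$ implies $\mathcal E\alpha\le\mathcal E\beta$.

The map $\mathcal E$ comes from substituting $U\mapsto UV$ and dividing the differential by $V$. This combines a chart of the blow-up of the plane with the classical décalage construction. The idea of altering arrow lengths to obtain homomorphisms comes from the shift maps of [DHST].

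## 2. Standard complexes

Let $\mathbb F=\mathbb Z/2$, $R=\mathbb F[[U,V]]$ and $\mathcal R=R/(UV)$. The blow-up changes the usual gradings, so we work without gradings.

A *complex* over $R$ or $\mathcal R$ is a finitely generated free module $C$ with a differential such that $H(C/U)$ has rank one over $\mathbb F[[V]]$. A chain map is *local* if it induces an isomorphism on $H(C/U)/\text{torsion}$. Write $C\sim C'$ if there are local maps in both directions.

Since $C/U$ is a direct sum of $\mathbb F[[V]]$ and two-term complexes, tensor products and duals of local maps are local. A complex is *reduced* if $\partial\equiv0$ modulo $(U,V)$. The rings are local, so cancellation shows that every complex is homotopy equivalent to a reduced one.

For $\alpha=(a_1,b_1,\dots,a_n,b_n)$, the *standard complex* $C(\alpha)$ over $\mathcal R$ has basis $x_0,\dots,x_{2n}$. Its differential consists of

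* a horizontal arrow $U^{|a_i|}$ between $x_{2i-2}$ and $x_{2i-1}$;
* a vertical arrow $V^{|b_i|}$ between $x_{2i-1}$ and $x_{2i}$.

An arrow points to the smaller index exactly when its entry is positive. Order the sequences lexicographically, padded with zeros, using
$$-1\prec-2\prec\cdots\prec0\prec\cdots\prec2\prec1.$$

We use the following results of [DHST, §§3–7].

* The sequences form an ordered abelian group $\mathfrak K$, with $C(\alpha)\otimes C(\beta)\sim C(\alpha+\beta)$. The inverse $-\alpha$ is obtained by changing all signs, and $C(-\alpha)=C(\alpha)^*$.
* If $\alpha\le\beta$, there is a local map $C(\alpha)\to C(\beta)$.
* The knot Floer complex modulo $UV$ is locally equivalent to a standard complex. This identifies $\mathcal F$ with an ordered subgroup of $\mathfrak K$.
* The function $\varphi_j(\alpha)=\#\{i:a_i=j\}-\#\{i:a_i=-j\}$ is a homomorphism on $\mathfrak K$. For knots, $\tau=\sum j\varphi_j$.

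The next lemma shows that forgetting gradings loses nothing. Its proof is the usual argument for string modules; compare [DHST, §4].

**Lemma 1.** *If there is a local map $C(\alpha)\to C(\beta)$, then $\alpha\le\beta$. Every local self-map of $C(\alpha)$ is invertible. Consequently, if $C\sim C(\alpha)$, then $C(\alpha)$ is a direct summand of $C$.*

*Proof.* Walk from a basis element $x$ along alternately horizontal and vertical arrows, starting horizontally. Record the length of each arrow, with a plus sign if it is traversed backwards and a minus sign otherwise. Call the resulting sequence $\omega(x)$. Thus $\omega(x_0)=\alpha$.

Let $\phi$ be a chain map between standard complexes, and suppose that the coefficient $\phi_{yx}$ of $y$ in $\phi(x)$ is a unit. Let $a,b$ be the first entries of $\omega(x),\omega(y)$, and let $x',y'$ be the next vertices of the walks. Work modulo $V$.

* If $a>0$, the $y$-coefficient of $\phi\partial x'=\partial\phi x'$ gives $b>0$ and $U^a\phi_{yx}=U^b\phi_{y'x'}$.
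* If $b<0$, the $y'$-coefficient of $\partial\phi x=\phi\partial x$ gives $a<0$ and $U^{|b|}\phi_{yx}=U^{|a|}\phi_{y'x'}$.
* Otherwise $a\le0\le b$.

In all cases $a\preceq b$. If $a=b\neq0$, then $\phi_{y'x'}$ is a unit, and we repeat the argument in the vertical direction. Hence $\omega(x)\le\omega(y)$.

A local map has unit entry $\phi_{x_0x_0}$, which proves the first claim. For a local self-map, the equality case shows that all diagonal entries are units. The sequences $\omega(x_i)$ have different lengths, so they are distinct. The map is therefore triangular modulo $(U,V)$, and so it is invertible. ∎

In particular, $C(\alpha)\otimes C(\beta)\cong C(\alpha+\beta)\oplus A$. Counting ranks shows that both $H(A/U)$ and $H(A/V)$ are torsion. So exchanging $U$ and $V$ gives an automorphism of the group $\mathfrak K$,
$$\alpha\mapsto\bar\alpha=(-b_n,-a_n,\dots,-b_1,-a_1).$$
It fixes $\mathcal F$, by the symmetry of knot Floer homology. Put $\bar\varphi_j(\alpha)=\varphi_j(\bar\alpha)$. This is a signed count of vertical arrows of length $j$.

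## 3. Truncation and blow-up

**Proposition 2.** *The maps $\pi_k$ and $\bar\pi_k$ are homomorphisms.*

*Proof.* Put $\gamma=\pi_k\alpha+\pi_k\beta-\pi_k(\alpha+\beta)$. By Lemma 1, $C(\gamma)$ is a summand of a tensor product of standard complexes with horizontal lengths at most $k$. By the Künneth formula, $U^k$ annihilates the torsion in $H(C(\gamma)/V)$. So the horizontal lengths of $\gamma$ are also at most $k$.

Local maps make sense over $\mathcal R/(U^{k+1})$. Over this ring, $C(\alpha)$ is the direct sum of $C(\pi_k\alpha)$ and a summand whose homology modulo $U$ is torsion. Hence $C(\alpha)\sim C(\pi_k\alpha)$ there, and both $C(\gamma)$ and $C(-\gamma)$ become locally trivial.

If $\gamma\ne0$, one of these two complexes has $\partial x_0=U^jx_1$ with $j\le k$. Modulo $U^{k+1}$ it has no cycle with unit $x_0$-coefficient, so it is not locally trivial. Thus $\gamma=0$.

Finally, $\bar\pi_k$ is the conjugate of $\pi_k$ by $\alpha\mapsto\bar\alpha$. ∎

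Let $\mathfrak L$ be the set of $\alpha$ such that $C(\alpha)\sim\widetilde C/UV$ for some complex $\widetilde C$ over $R$. No condition is imposed on $H(\widetilde C/V)$. Tensor products and duals show that $\mathfrak L$ is a subgroup. It contains $\mathcal F$ because the knot Floer complex is defined over $\mathbb F[U,V]$.

**Proposition 3.** *The map $\mathcal E$ is an order-preserving endomorphism of $\mathfrak L$.*

*Proof.* Choose a basis of a reduced complex $C$ over $\mathcal R$, and write
$$\partial=\partial_U+\partial_V,\qquad \partial_U=Ue+O(U^2),\qquad \partial_V=Vf+O(V^2).$$
Here $e,f$ are matrices over $\mathbb F$, and $e^2=0$. Call $C$ *commuting* if $ef=fe$. This property is independent of the basis, and it passes to summands and tensor products.

For commuting $C$, let $\mathcal BC$ be the same module with differential
$$Ue+V^{-1}\partial_V .$$
Its square is $U(ef+fe)=0$. Clearly $\mathcal B$ commutes with tensor products.

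If $\phi(U,V)$ is the matrix of a chain map of commuting complexes, then $\phi(0,V)$ intertwines the maps $\partial_V$, and $\phi(0,0)$ intertwines the maps $e$. So $\phi(0,V)$ is a chain map for the new differentials. Dividing $\partial_V$ by $V$ does not change its homology modulo torsion. Therefore $\mathcal BC$ is a complex, and local maps give local maps.

Let $\alpha\in\mathfrak L$, and choose the lift $\widetilde C$ reduced. The coefficient of $UV$ in $\widetilde\partial^2=0$ is $ef+fe$. Thus $\widetilde C/UV$ is commuting, and by Lemma 1 so is $C(\alpha)$. The matrix
$$V^{-1}\widetilde\partial(UV,V)$$
has entries in $R$ and square zero. This operation sends a monomial $U^iV^j$ to $U^iV^{i+j-1}$, which survives modulo $UV$ only if $i=0$ or $(i,j)=(1,0)$. So the new matrix lifts $\mathcal B(\widetilde C/UV)$, and $\mathcal B(\widetilde C/UV)\sim\mathcal BC(\alpha)$.

It remains to identify $\mathcal BC(\alpha)$. On a basis element of $C(\alpha)$, the maps $ef$ and $fe$ either vanish or move two steps, in opposite directions. As they are equal, both vanish. Hence consecutive entries of $\alpha$ of absolute value one have opposite signs.

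The operation $\mathcal B$ deletes horizontal arrows of length greater than one and shortens vertical arrows by one. The component containing $x_0$ comes from $\pi_1\alpha$. The other components have torsion homology modulo $U$ and can be discarded.

The horizontal arrows adjacent to a vertical arrow of new length zero have the same sign. Cancelling that vertical arrow replaces them by one arrow and adds their lengths. At the end of the sequence, the cancellation removes the last pair instead. Thus
$$\mathcal BC(\alpha)\sim C(\mathcal E\alpha).$$
So $\mathcal E\alpha\in\mathfrak L$. Additivity and preservation of order follow from the properties of $\mathcal B$ and Lemma 1. ∎

We detect summands by the following standard criterion.

**Lemma 4.** *Let $G$ be an abelian group, with elements $y_1,y_2,\dots$ and homomorphisms $f_1,f_2,\dots:G\to\mathbb Z$. Suppose that each element of $G$ is killed by all but finitely many $f_i$. If $f_i(y_i)=\pm1$ and $f_i(y_j)=0$ for $i>j$, then the $y_i$ form a basis of a direct summand.*

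*Proof.* The map $(f_i):G\to\bigoplus\mathbb Z$ sends the $y_i$ to a basis. ∎

## 4. Staircases and L-space knots

To a word $w=u^{a_1}v^{b_1}\cdots u^{a_n}v^{b_n}u^c$, with $a_i,b_i\geq1$ and $c\ge0$, associate the *staircase*
$$\langle w\rangle=(a_1,-b_1,\dots,a_n,-b_n).$$
Its differential already squares to zero over $R$, so $\langle w\rangle\in\mathfrak L$.

We can also write $w=uv^{d_1-1}uv^{d_2-1}\cdots$. We call the $d_i\ge1$ the *gaps* of $w$. Terminal gaps equal to $1$ do not affect $\langle w\rangle$. The definitions give the following rules.

* **(G1)** $\pi_1$ deletes everything from the first gap equal to $1$ onwards.
* **(G2)** $\mathcal E^{m-1}$ deletes everything from the first gap less than $m$ onwards, and subtracts $m-1$ from the remaining gaps.
* **(G3)** $\bar\pi_{h-1}$ keeps only the gaps after the last gap greater than $h$.

The next lemma is a variant of [HHN, Lemma 3.1].

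**Lemma 5.** *Let $w=\prod_{i=1}^n u^{a_i}v^{b_i}$ and $w'=\prod_j u^{a'_j}v^{b'_j}$. If $a_i\le a_j'$ and $b_i\ge b_j'$ for all $i,j$, then $\langle ww'\rangle=\langle w\rangle+\langle w'\rangle$.*

*Proof.* The elements $x_i\otimes x_0'$ and $x_{2n}\otimes x_j'$ span a copy of the staircase of $ww'$ in the tensor product. Its inclusion is local.

Over $R$, the staircase of $w$ is a free resolution of the ideal $I_w$ generated by the monomials
$$m_i=U^{a_1+\dots+a_i}V^{b_{i+1}+\dots+b_n},\qquad 0\le i\le n.$$
If $i<n$ and $j>0$, the hypothesis says that $m_{i+1}m'_{j-1}$ divides $m_im'_j$. If $i=n$ or $j=0$, then $m_im_j'$ is a generator of $I_{ww'}$. Hence $I_wI_{w'}\subseteq I_{ww'}$.

Multiplication therefore lifts to a chain map from the tensor product to the resolution of $I_{ww'}$. We may choose it to send $x_0\otimes x_0'$ to $x_0$, and then it is local. ∎

For $r\ge2$, let $\Phi_r$ be the substitution $u\mapsto uu$, $v\mapsto uv^r$.

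**Lemma 6.** *For integers $c_i$, if $\sum c_i\langle w_i\rangle>0$, then $\sum c_i\langle\Phi_rw_i\rangle>0$.*

*Proof.* Drop terminal letters $u$ and write $w=u^{l_1}v\cdots u^{l_n}v$, with $l_1\ge1$ and $l_i\ge0$. By cancellation, its staircase is homotopy equivalent to the complex
$$\partial x_{2i-1}=U^{l_i}x_{2i-2}+Vx_{2i}.$$
Write this differential as $d(U)+Vf$. The staircase of $\Phi_rw$ is the same module with differential $Ud(U^2)+V^rf$. The vector $x_0$ and the covector $\lambda=x_0^*$ are annihilated by both $d(0)$ and $f$, and $\lambda(x_0)=1$.

All of this structure passes to duals and tensor products. So the two sums in the statement are represented by complexes on a common module $W\otimes_{\mathbb F}\mathcal R$:
$$C:\ \partial=d(U)+Vf,\qquad\qquad C':\ \partial'=Ud(U^2)+V^rf.$$
For both complexes, a single functional $\lambda:W\to\mathbb F$ identifies $H(\,\cdot\,/U)/\text{torsion}$ with $\mathbb F[[V]]$.

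Suppose that $[C']\ge0$. Then $C'$ has a cycle $z(U,V)$ whose constant term $z_0$ satisfies $\lambda(z_0)=1$. The cycle condition gives
$$fz_0=0,\qquad d(U^2)z(U,0)=0.$$
Let $y(U^2)$ be the part of $z(U,0)$ with even exponents. Then $d(U)y(U)=0$ and $y(0)=z_0$. Since $UV=0$, we get $\partial y=Vfz_0=0$. Thus $1\mapsto y$ is a local map $\mathcal R\to C$, and $[C]\ge0$.

Apply this implication to the coefficients $-c_i$ and take the contrapositive. ∎

We use the following known facts. The unknot $O$ counts as an L-space knot.

**(K1)** [OS] If $L$ is an L-space knot of genus $g$, then $\Delta_L(t)/(1-t)=\sum_{n\in S_L}t^n$ for a set $S_L\subseteq\mathbb Z_{\geq0}$. Here $\Delta_L$ is normalized to be a polynomial with constant term $1$. The set $S_L$ contains $0$ and all $n\ge2g$, and it omits exactly $g$ nonnegative integers. The class $[L]$ is the staircase whose gaps are the differences of consecutive elements of $S_L$. Equivalently, its word $w_L$ has $u$ in position $n\geq0$ exactly when $n\in S_L$.

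**(K2)** [He] If $q>0$ and $q\ge p(2g-1)$, then $L_{p,q}$ is an L-space knot. Its genus is $pg+(p-1)(q-1)/2$, and the cabling formula for $\Delta$ gives
$$S_{L_{p,q}}=\bigsqcup_{j=0}^{p-1}(pS_L+jq).$$

**(K3)** [BL] With $N_L(n)=\#(S_L\cap[0,n))$,
$$\Upsilon_L(t)=\max_{n\ge0}\big(tn-2N_L(n)\big)-tg\qquad(0\le t\le2).$$

**(K4)** Knots that are $\nu^+$-equivalent have the same class in $\mathcal F$ and the same $\Upsilon$. Cabling preserves $\nu^+$-equivalence [KP, Theorem B]. The knot $D$ is $\nu^+$-equivalent to $T_{2,3}$ [HKL, Proposition 6.1] and is topologically slice [Fr].

## 5. Proofs of Theorems B and C

We construct operations that copy a $\ll$-chain into disjoint ranges of $\mathcal F$. Iterating two of them produces a dense chain.

### 5.1. Large cables

Let $L$ be an L-space knot of genus $g$. Let $p\geq2$ and $k\ge\max(1,2g)$. Divide the word of $L_{p,kp+1}$, padded by letters $u$, into blocks of length $p$. By (K2), for $0\le j<p$ and $0\le i<k$, block number $jk+i$ is
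$$u^{j+1}v^{p-j-1}\ \text{ if }i\in S_L,\qquad u^jv^{p-j}\ \text{ if }i\notin S_L.\tag{1}$$
All later blocks are $u^p$.

Let $d_1,\dots,d_{k-g}$ be the gaps of $S_L\cap[0,k]$. By (1), the gaps of the cable begin
$$pd_1,\dots,pd_{k-g},\,1.\tag{2}$$

Extend $\Upsilon$ with period $2$, and put
$$H_L(z)=\sum_j\varphi_j(L)(z^{j+1}-z)=\sum_{\text{gaps }d}(z^d-z).$$
The polynomial $H_L$ determines all $\varphi_j(L)$.

**Lemma 7.** *For fixed $p$ and $k$, both $\Upsilon_{L_{p,kp+1}}(t)-\Upsilon_L(pt)$ and $H_{L_{p,kp+1}}(z)-H_L(z^p)$ are independent of $L$.*

The statement about $\Upsilon$ is a case of Tange's cabling formula [Ta].

*Proof.* Let $N$ be the counting function of the cable. For $0\le t\le2$, write $pt=2j+t'$ with $0\le j<p$ and $0\le t'\le2$.

Within each block (1), the function $tn-2N(n)$ first weakly decreases and then weakly increases. Its total change over block $m$ is nonnegative for $m<jk$ and nonpositive for $m\ge(j+1)k$. So its maximum occurs at some $n=p(jk+i)$ with $0\le i\le k$. At such a point,
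$$N(n)=N_L(i)+\sum_{l=1}^j(i+lk-g).$$
Substituting in (K3) gives $\max_i(t'i-2N_L(i))-t'g=\Upsilon_L(t')$, plus a term depending only on $p,k,t$.

For $H$, the blocks with $j=0$ contribute $H_L(z^p)+(k-g)(z^p-z)$. The blocks with a given $j\ge1$ contribute
$$g(z^{p-j+1}-z)+(k-g)(z^{p-j}-z).$$
The terms involving $g$ cancel, and the total is $H_L(z^p)+k\sum_{i=1}^p(z^i-z)$. ∎

### 5.2. The operations $\Omega_r$

Call a formal integer combination $X=\sum c_i(K_i-K_i')$ *admissible* if each $K_i$ is topologically concordant to $K_i'$ and all the knots are $\nu^+$-equivalent to L-space knots. The corresponding connected sum is topologically slice.

For $r\ge2$, define $\Omega_rX$ by replacing every knot $K$ in $X$ by
$$(K_{2,2k+1})_{r,4rk+1}-K_{2r,2rk+1}.\tag{3}$$
Here we choose a single $k\ge1$ that is at least twice the genus of every L-space knot involved. The results below hold for any such choice.

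The genus of $L_{2,2k+1}$ is $2g+k\le2k$, so §5.1 applies to all three cabling operations in (3). By (K2) and (K4), $\Omega_rX$ is again admissible.

**Proposition 8.** *Let $X,Y$ be admissible, and let $r\ge2$ and $N\in\mathbb Z$.*

1. *$\Upsilon$ and all $\varphi_j$ vanish on $\Omega_rX$.*
2. *$\mathcal E^r[\Omega_rX]=0$, and $\varphi_{2j+1}(\mathcal E^{r-1}[\Omega_rX])=\varphi_j(X)$ for all $j\ge1$.*
3. *If $[Y]-N[X]>0$, then $\mathcal E^{r-1}([\Omega_rY]-N[\Omega_rX])>0$.*

*Proof.* By (K4), we may replace every knot by its L-space knot $L$ in all computations.

Apply Lemma 7 to (3). The terms $\Upsilon_L(2rt)$ cancel between the two knots, and so do the terms $H_L(z^{2r})$. What remains is independent of $L$. The coefficients of the knots in $X$ sum to zero, which proves part 1.

We next show that
$$\mathcal E^{r-1}\big([(L_{2,2k+1})_{r,4rk+1}]-[L_{2r,2rk+1}]\big)=\langle\Phi_rw_L\rangle.\tag{4}$$

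By (2), the gaps of $L_{2r,2rk+1}$ begin $2rd_1,\dots,2rd_{k-g},1$. By (G2), its image under $\mathcal E^{r-1}$ is $\langle A\rangle$, where
$$A=\prod_i uv^{\,2rd_i-r}.$$

By (1) and (2), the gaps of the iterated cable begin with the same $2rd_1,\dots,2rd_{k-g}$. Then, for $i=0,\dots,k-1$, come two gaps $r,r$ if $i\in S_L$, and one gap $2r$ otherwise. The next gap is $1$. So its image is $\langle A\cdot\Phi_rw_L\rangle$.

The horizontal lengths of $A$ are $1$, and its vertical lengths are at least $r$. The vertical lengths of $\Phi_rw_L$ equal $r$. Lemma 5 therefore proves (4).

Part 3 follows from (4) and Lemma 6.

For part 2, note that
$$\Phi_r(u^av^b)=u^{2a+1}v^r(uv^r)^{b-1}.$$
This gives the formula for $\varphi_{2j+1}$. It also shows that $\langle\Phi_rw_L\rangle$ is either zero or has first entry at least $3$. In both cases $\mathcal E$ kills it. ∎

### 5.3. A dense chain

For finite sequences $\sigma$ with entries in $\{3,4\}$, define admissible sums recursively by
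$$X_\varnothing=D-O,\qquad X_{(r,\rho)}=\Omega_rX_\rho.$$
Then $[X_\varnothing]=(1,-1)>0$ and $\mathcal E[X_\varnothing]=0$. Since $\mathcal E$ preserves order, $\mathcal E\alpha>0$ implies $\alpha>0$. So Proposition 8(3), with $N=0$, shows inductively that
$$\mathcal E^{r-1}[X_{(r,\rho)}]>0\qquad\text{and}\qquad[X_{(r,\rho)}]>0.$$

Order the sequences lexicographically, with a proper prefix counted as smaller. We claim that
$$\sigma<\sigma'\quad\Longrightarrow\quad\mathcal E^2\big([X_{\sigma'}]-N[X_\sigma]\big)>0\ \text{ for all }N.\tag{5}$$

Write $\sigma'=(r,\rho')$ and induct on its length. Since $r-1\geq2$, it suffices to prove the inequality with $\mathcal E^{r-1}$ in place of $\mathcal E^2$.

* If $\sigma$ is empty or has first entry less than $r$, then $\mathcal E^{r-1}[X_\sigma]=0$, by the computation above or Proposition 8(2). The inequality follows.
* Otherwise $\sigma=(r,\rho)$ with $\rho<\rho'$. By induction $[X_{\rho'}]-N[X_\rho]>0$, and Proposition 8(3) applies.

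This proves (5).

Read $3$ and $4$ as the binary digits $0$ and $1$. The sequences ending in $4$ then correspond, in order, to the dyadic rationals in $(0,1)$. They therefore have order type $\mathbb Q$. Enumerate them as $\sigma_1,\sigma_2,\dots$.

### 5.4. Making the chain a summand

For $n\ge2$, put
$$Z_n=\Omega_2(D_{n,n+1}-T_{n,n+1}),\qquad f_n=\varphi_{2n+1}\circ\mathcal E.$$
The sum $D_{n,n+1}-T_{n,n+1}$ is admissible by (K2) and (K4). By [DHST, Theorem 1.12], $\varphi_n(J_{n,n+1})=1$ and $\varphi_j(J_{n,n+1})=0$ for $j>n$. Proposition 8 now gives
$$f_n(Z_n)=1,\qquad f_j(Z_n)=0\ \ (j>n),\qquad\mathcal E^2[Z_n]=0.$$

Since $\Upsilon$ and all $\varphi_j$ vanish on every $Z_n$, no nonzero combination of the $f_n$ lies in their span. With Propositions 2 and 3, **this proves Theorem C.**

Each knot is killed by all but finitely many $f_n$. Choose $n_1<n_2<\cdots$ so that $f_n(X_{\sigma_i})=0$ for all $n\ge n_i$. Let $K_{\sigma_i}$ be the topologically slice knot given by $X_{\sigma_i}+Z_{n_i}$.

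Since $\mathcal E^2[K_{\sigma_i}]=\mathcal E^2[X_{\sigma_i}]>0$, part 1 of Theorem B follows from (5). Part 2 follows from Lemma 4, applied to the $f_{n_i}$ on $\mathcal F$ or on $\mathcal C$. Part 3 follows from Proposition 8(1) and $\tau=\sum j\varphi_j$. **This proves Theorem B.** ∎

## 6. Proof of Theorem A

### 6.1. Gap statistics that are homomorphisms

For $h\ge3$ and $1\le m<h$, define two statistics of a gap sequence:

* $\theta_{m,h}$ counts the gaps equal to $h$ for which the minimum of the earlier gaps is $m$.
* $\xi_{m,h}$ counts the gaps equal to $m$ for which the maximum of the later gaps is $h$.

Both extend to homomorphisms $\mathfrak L\to\mathbb Z$. To see this, put $n_1=\sum_j(j-1)\varphi_j$, and $n_m=\bar\varphi_{m-1}$ for $m\ge2$. On a staircase, $n_m$ counts gaps equal to $m$, ignoring terminal $1$'s. Put
$$\psi_{1,h}=n_h,\qquad \psi_{m,h}=n_{h-m+2}\circ\pi_1\circ\mathcal E^{m-2}\quad(2\le m\le h).$$
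By (G1) and (G2), $\psi_{m,h}$ counts gaps equal to $h$ before the first gap less than $m$. Using (G3) as well, we get
$$\theta_{m,h}=\psi_{m,h}-\psi_{m+1,h},\qquad \xi_{m,h}=n_m\circ(\bar\pi_{h-1}-\bar\pi_{h-2}).$$

Collect these into homomorphisms to $\mathbb Z^{h-1}$, with standard basis $e_m$:
$$\theta_h=\sum_m\theta_{m,h}e_m,\qquad \xi_h=\sum_m\xi_{m,h}e_m,\qquad\zeta_h=\xi_h-\theta_h.$$

For $h=2c\ge4$, let $\zeta'_h$ be $\zeta_{c+1}\circ\mathcal E^{c-1}$ with basis indices increased by $c-1$. By (G2), it is computed on a staircase by deleting everything from the first gap less than $h/2$ onwards and then applying $\zeta_h$. For odd $h$, put $\zeta_h'=0$.

On any fixed element of $\mathfrak L$, all these homomorphisms vanish for large $h$, because its vertical lengths are bounded. On a staircase, they vanish unless some gap equal to $h$ is preceded by a smaller gap.

### 6.2. The gaps of the cables

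The case $(p,q)=(1,2)$ gives $D$. In the other cases put
$$r=q-p,\qquad s=2p-q.$$
Then $r,s$ are coprime positive integers with $r+s=p$. Write $J(r,s)=[J_{p,q}]$.

By (K1), (K2) and (K4), $J(r,s)$ is the staircase of $S'$ minus the staircase of $S$, where
$$S=\{ap+br:0\le b\le a\},\qquad S'=\{ap+br:0\le b\le a,\ b\ne a-1\}.$$
Listing the first elements gives the following table.

| Range | Set | Initial gaps | All later gaps |
|---|---|---|---|
| $r>s$ | $S$ | $p,r,s,r$ | $<r$ |
| $r>s$ | $S'$ | $q,s,p,r-s,s,s,r$ | $<r$ |
| $r<s$ | $S$ | $p,r,s,r,r,s-r$ | $\le\max(r,s-2r)$ |
| $r<s<2r$ | $S'$ | $q,s,2r$ | $\le s$ |
| $2r<s<3r$ | $S'$ | $q,s,2r,s-r,r,2r$ | $\le s-r$ |
| $s\ge3r$ | $S'$ | $q,s,2r,s-r$ | $\le\max(2r,s-2r)$ |

To check the last column, use the following elements, together with the multiples $ap$, $a\geq2$.

* In rows 1 and 2, use $ap+r-s=(a-1)p+2r$ and $ap+r$, for $a\ge3$ and $a\geq5$ respectively.
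* In row 3, use $ap+br$ with $b\le3\le a$.
* In row 4, use $ap+r$ for $a\ge3$.
* In row 5, use $ap+r$ and $ap+2r$ for $a\ge4$.
* In row 6, use $ap+br$ with $b\in\{1,3\}$ for $a=3$, with $b\in\{1,2,4\}$ for $a=4$, and with $b\le3$ for $a\ge5$.

### 6.3. A triangular system

For $s>2r$, replace $J(r,s)$ by
$$Y(r,s)=J(r,s)+J(s-r,r).$$
The added class has $s-r>r$, so it is not itself replaced. The change of generators is therefore invertible over $\mathbb Z$.

The four gap sequences in $Y(r,s)$, with their signs, begin
$$\begin{array}{cl}
+&q,\ s,\ 2r,\ s-r,\ \dots\\
-&p,\ r,\ s,\ r,\ r,\ s-r,\ \dots\\
+&2s-r,\ r,\ s,\ s-2r,\ r,\ r,\ s-r,\ \dots\\
-&s,\ s-r,\ r,\ s-r,\ \dots
\end{array}\tag{6}$$
At $h=s$, only the second and third sequences contribute. Each has $\theta_s=\xi_s=e_r$ and $\zeta_s'=0$, so their contributions cancel.

Set aside the four *exceptional* classes $[D]$, $J(1,1)$, $J(1,2)$ and $Y(1,3)$. Every other generator belongs to exactly one row of the next table, which assigns it a *height* $h\geq3$. An asterisk marks a value we do not need.

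| | Class | Range | Height $h$ | $\theta_h$ | $\zeta_h$ | $\zeta_h'$ |
|---|---|---|---|---|---|---|
| (a) | $J(r,s)$ | $r>s$ | $r+s$ | $e_s$ | $0$ | $0$ |
| (b) | $J(r,s)$ | $r<s<2r$ | $2r$ | $e_s$ | $0$ | $0$ |
| (c) | $Y(r,s)$ | $s>3r$ | $s-r$ | $*$ | $e_{s-2r}$ | $0$ |
| (d) | $Y(r,s)$ | $2r<s<3r$ | $2r$ | $*$ | $*$ | $e_{s-r}$ |

By §6.2 and the cancellation in (6), all of $\theta,\zeta,\zeta'$ vanish on each class at indices greater than its height. We now check the values at the height.

In (a) and (b), the only contribution comes from the initial gaps $q,s,h$ of $S'$. These give $\theta_h=\xi_h=e_s$. Truncation either keeps both contributions or removes both, so $\zeta_h'=0$.

In (c), the pairs $(\theta_h,\xi_h)$ for the four sequences (6) are
$$(e_{2r},e_{2r}),\qquad(e_r,2e_r),\qquad(e_r,e_{s-2r}+2e_r),\qquad(e_r,e_r).$$
Hence $\zeta_h=e_{s-2r}$. Since $r<h/2$, truncation removes the contributions of the last three sequences. The first contributes zero to $\zeta_h'$, as in (a).

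In (d), the only contribution comes from the initial gaps $q,s,2r,s-r,r,2r$. All six survive truncation. They give $\theta_h=e_r$ and $\xi_h=e_{s-r}+e_r$, so $\zeta_h'=e_{s-r}$.

Order these classes by height, then by row (a)–(d), and arbitrarily within a row. There are finitely many at each height. To each class assign the coordinate homomorphism that takes the displayed value $1$ on it.

At a fixed height and in a fixed row, the displayed index determines $(r,s)$. Rows (a) and (b) use different coordinates, since $s<h/2$ in (a) and $s>h/2$ in (b). Thus each assigned homomorphism vanishes on all earlier classes.

### 6.4. The exceptional classes

These are $[D]$, $[J_{2,3}]$, $[J_{3,4}]$ and $Y(1,3)=[J_{4,5}]+[J_{3,5}]$. The class $[D]$ has the single gap $2$. The other gap sequences are:

| $(p,q)$ | $D_{p,q}$ | $T_{p,q}$ |
|---|---|---|
| $(2,3)$ | $3,1,2$ | $2$ |
| $(3,4)$ | $4,2,2,1,1,2$ | $3,1,2$ |
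| $(3,5)$ | $5,1,3,1,1,1,2$ | $3,2,1,2$ |
| $(4,5)$ | $5,3,2,2,1,2,1,1,1,2$ | $4,1,3,1,1,2$ |

All $\theta_h,\zeta_h,\zeta'_h$ with $h\ge3$ vanish on the four exceptional classes. Their values of $(\varphi_1,\varphi_2,\varphi_3,\varphi_4)$ are, respectively,
$$(1,0,0,0),\qquad(0,1,0,0),\qquad(2,-1,1,0),\qquad(2,0,-1,2).$$
These vectors are independent. With §6.3, this proves that the whole family is independent.

Now omit $J_{2,3}$, which was not involved in the change of generators. Place $[D]$, $Y(1,3)$, $[J_{3,4}]$ at the start of the list, and assign to them $\varphi_1,\varphi_3,\varphi_2$ respectively. Lemma 4 applies to the resulting list in $\mathcal F$, and to the corresponding knots in $\mathcal C$. **This proves Theorem A.** ∎

**Remark.** By Lemma 5, each of the eight staircases in the last table is the sum of its steps $\langle u^av^b\rangle$. Adding them gives
$$[J_{2,3}]+[J_{3,4}]+[J_{3,5}]+[J_{4,5}]=2\big([D_{4,5}]-[T_{3,5}]\big).$$
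The left side is not divisible by $2$ within the span of the independent family. So the span of the full family, including $J_{2,3}$, is not a direct summand of $\mathcal F$.
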